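\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\DeclareMathOperator{\com}{com}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Regular completions of $\Z^n$-free groups by gluing branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kharlampovich, Myasnikov and Serbin proved that a finitely generated group $G$ of $\Z^n$-words embeds, with lengths preserved, into a finitely generated group $H$ of $\Z^n$-words over a finite alphabet whose length function is regular, and that $H$ has an effective hierarchy if $G$ does. We give a short proof. The tree of $G$ has finitely many orbits of branch points and of arcs between them. Using these arcs as letters and gluing the branch points together produces $H$ in one step, as the free product of $G$ and a free group.
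\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{se:intro}

Length functions on groups go back to R. Lyndon \cite{Lyndon}, who used them to axiomatize cancellation. Through the work of I. Chiswell \cite{Chiswell76}, J. Morgan and P. Shalen \cite{MS}, and R. Alperin and H. Bass \cite{AB}, they became part of the theory of actions on $\Lambda$-trees, where $\Lambda$ is an ordered abelian group. For $\Lambda=\Z^n$, Bass \cite{Bass} showed how to study a free action by viewing the tree as a simplicial tree of $\Z^{n-1}$-trees.

Infinite words provide a third language for the subject. By results of A. Myasnikov, V. Remeslennikov and D. Serbin \cite{MRS} and of Chiswell \cite{Chiswell05}, the groups acting freely on $\Z^n$-trees are, up to isomorphism, the subgroups of the sets $CDR(\Z^n,X)$ of cyclically decomposable reduced words. Such a subgroup is {\em regular} if it contains the longest common initial segment of any two of its elements. Regularity makes Nielsen's method available \cite{KMRS}, so one would like to embed a given finitely generated group into a finitely generated regular one without changing lengths. The larger group is called a {\em regular completion}.

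Chiswell and T. M\"uller \cite{CM} embed any free action on a $\Lambda$-tree into a free transitive one, but their group need not be finitely generated. O. Kharlampovich, Myasnikov and Serbin treated finitely presented groups by an elimination process in \cite{KMSfp}, and constructed regular completions over $\Z^n$ in \cite{KMS}. We give a new proof of the main result of the latter paper, \cite[Theorem 4]{KMS}, in the following form.

\smallskip

{\bf Theorem \ref{th:main}.} {\em Let $X$ be any alphabet and $G$ a finitely generated subgroup of $CDR(\Z^n,X)$. There are a finite alphabet $Y$, a finitely generated regular subgroup $H$ of $CDR(\Z^n,Y)$, and an embedding $\phi:G\to H$ with $|\phi(g)|=|g|$ for all $g\in G$. The group $H$ is the free product of $\phi(G)$ and a free group. If $G$ has an effective hierarchy over $X$, then $H$ has an effective hierarchy over $Y$ and $\phi$ is computable.}

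\smallskip

The proof in \cite{KMS} completes the vertex groups of a splitting of $G$ and then reassembles them. It has to carry relabelings, and conditions on ends and centralizers, through an induction on $n$. We never complete a vertex group. We first prove a finiteness property of the original tree (Lemma \ref{le:finite}), and then write down $H$ directly. The main point is Lemma \ref{le:ray}: attaching one orbit of rays to an invariant subtree creates at most two new orbits of branch points, however the rays overlap. This replaces the analysis of ends in \cite[Section 4.2]{KMS}.

Several ingredients are borrowed. The decomposition into $\Z^{n-1}$-trees is due to Bass. The choice of alphabet extends the case $n=1$ of \cite{KMS}, which uses Stallings graphs \cite{Stallings}. Enlarging a group so as to merge orbits is the idea of \cite{CM}, and our normal form is that of the universal group of a groupoid \cite{Higgins}. For $\R$-trees, finiteness theorems for orbits of branch points are due to R. Jiang \cite{Jiang} and to D. Gaboriau and G. Levitt \cite{GL}; we do not use them. From \cite{KMS} we use only definitions.

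The last assertion of the theorem, like that of \cite[Theorem 4]{KMS}, says that certain algorithms exist for the given group. The construction in \cite{KMS} is also described there as effective. If this is taken to mean a single procedure that turns any effective hierarchy of $G$ into one for $H$, then we do not prove it, and Example \ref{ex:uniform} shows that no such procedure exists.

\section{Preliminaries}
\label{se:prelim}

We fix notation, referring to \cite{Chiswell01} for trees and to \cite{MRS} for words.

\subsection{$\Z^n$-trees}
\label{subs:trees}

The group $\Z^n$ carries the right lexicographic order, and $1$ is its least positive element. For $k\leqslant n$ we identify $\Z^k$ with the subgroup on the first $k$ coordinates. The {\em height} of $\alpha$ is the least $k$ with $\alpha\in\Z^k$.

Let $(T,d)$ be a $\Z^n$-tree. We write $[p,q]$ for segments and $m(p,q,r)$ for the median of three points. A {\em subtree} is a non-empty convex subset. An {\em edge} is a segment of length $1$. A {\em branch point} is a point lying on at least three edges, and $B(T)$ is the set of branch points. The median of three points is either one of them or a branch point. A {\em ray from $x$} is a subtree containing $x$ on which $d(x,\cdot)$ is injective; it may be bounded.

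An isometric action of $G$ on $T$ is {\em free} if no $g\neq 1$ maps a segment, possibly a single point, onto itself. In this case $d(p,g^2p)>d(p,gp)$ for all $p\in T$ and $g\neq1$.

Suppose that $G$ has a finite generating set $S=S^{-1}\ni 1$ and that $T$ is spanned by $GP$ for a finite set $P$. Any two points of $GP$ are joined by a chain of translates of the segments $[p,sq]$, where $p,q\in P$ and $s\in S$. Hence
\begin{equation}
\label{eq:cover}
\text{the translates of finitely many segments contain all points and edges of $T$.}
\end{equation}

\subsection{Infinite words}
\label{subs:words}

A {\em $\Z^n$-word} over $X$ is a function $w:[1,|w|]\to X^{\pm1}$, where $0\leqslant|w|\in\Z^n$. Concatenation and inversion are defined as for finite words, and $w$ is {\em reduced} if it has no subword $xx^{-1}$.

The longest common initial segment $\com(u,v)$ of two reduced words need not exist. When it does, its length is denoted by $c(u,v)$. If $w=\com(u^{-1},v)$ exists, write $u=u_1w^{-1}$ and $v=wv_1$, and put $u\ast v=u_1v_1$.

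The set $CDR(\Z^n,X)$ consists of the empty word and the reduced words $wuw^{-1}$ in which $u$ is non-empty and $uu$ is reduced. A {\em subgroup} of $CDR(\Z^n,X)$ is a non-empty subset that is closed under inversion and contains $u\ast v$ for all its elements $u,v$. It is a group under $\ast$, and $|\cdot|$ is a free Lyndon length function on it \cite{MRS}. A subgroup $H$, or its length function, is {\em regular} if $\com(u,v)\in H$ for all $u,v\in H$.

\subsection{Universal trees}
\label{subs:universal}

Let $G$ be a subgroup of $CDR(\Z^n,X)$. The initial segments of its elements form a $\Z^n$-tree $\Gamma_G$ with metric $d(p,q)=|p|+|q|-2c(p,q)$, and $G$ acts freely on it by $gp=g\ast p$; see \cite{KMSuniv}. The empty word is a base point $o$. Its orbit spans $\Gamma_G$, and $d(o,go)=|g|$.

The {\em label} of $[p,q]$ is the word $p^{-1}\ast q$. Labels are $G$-invariant, and the longest common initial segment of the labels of $[p,q]$ and $[p,r]$ is the label of $[p,m(p,q,r)]$.

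\section{Effective representation by infinite words}
\label{se:effect}

Here we recall the two notions of effectiveness from \cite[Section 3]{KMS} and prove one lemma about each.

\subsection{Computable words}
\label{subs:computable}

A subgroup $G$ of $CDR(\Z^n,X)$ has an {\em effective representation over $X$} if it has a finite generating set $S$ such that
\begin{enumerate}
\item[(ER1)] each $s\in S$ is a computable function;
\item[(ER2)] one can compute $c(u,v)$ for terminal segments $u,v$ of words in $S^{\pm1}$, given their starting positions.
\end{enumerate}
Since $c$ is a partial function, to compute $c(u,v)$ means to decide whether it is defined and to find it when it is. It is undefined, for instance, for the two longest terminal segments of a word $aaa\cdots\,\cdots w_3w_2w_1$ in which $(w_i)$ is not eventually constant. Such words occur in the completions of \cite{KMS}, where rays are relabeled by a single letter, and also in ours. As a hypothesis, (ER2) will be used only where $c$ is defined.

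We code a point of $\Gamma_G$ by a pair $(g,\alpha)$, where $g$ is a product of generators and the point lies on $[o,go]$ at distance $\alpha$ from $o$.

\begin{lemma}
\label{le:computable}
If $G$ has an effective representation, then distances, medians and the action of $G$ on $\Gamma_G$ are computable, as is the point of $[p,q]$ at a given distance from $p$.
\end{lemma}

\begin{proof}
Put $I_s=[o,so]$ for $s\in S^{\pm1}$. By induction on the number of factors in $g$, we cut $[o,go]$ into finitely many pieces, each an explicit part of a translate of some $I_s$. To pass from $g$ to $gs$ we need the overlap of $[go,o]$ with $gI_s$. Take the pieces of $[go,o]$ in order. If a piece starts on $gI_s$, prolong it to the end of its own translate and compare it with the rest of $gI_s$. These two segments have a common origin, and their labels are terminal segments of words in $S^{\pm1}$. So (ER2) gives their overlap.

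Thus $|g|$ is computable, and so are $c(g,h)=\frac12(|g|+|h|-|g^{-1}h|)$ and the distance $\alpha+\beta-2\min\{\alpha,\beta,c(g,h)\}$ between $(g,\alpha)$ and $(h,\beta)$. A point of $[p,q]$ is determined by its distances to $p$ and $q$, so it can be found by search. This also gives medians, and the image of $(g,\alpha)$ under $f$, which lies on $[fo,fgo]$.
\end{proof}

\subsection{Blocks and effective hierarchies}
\label{subs:hierarchy}

Let $n>1$, and let a finitely generated group $G$ act freely on a $\Z^n$-tree $T$ spanned by finitely many orbits. The classes of the relation $d(p,q)\in\Z^{n-1}$ are $\Z^{n-1}$-trees, which we call {\em blocks}. The last coordinate of $d$ makes them the vertices of a simplicial tree $\Delta$ \cite{Bass}. The group $G$ acts on $\Delta$, without inversions because $d(p,g^2p)>d(p,gp)$. A segment meets only finitely many blocks, so the chains of segments used for \eqref{eq:cover} show that $\Delta/G$ is finite. We write $G_C$ for the stabilizer of a block $C$.

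\begin{lemma}
\label{le:blocks}
\begin{enumerate}
\item[(a)] The edge stabilizers of $\Delta$ embed in $\Z^n$, and the groups $G_C$ are finitely generated.
\item[(b)] For $x\in C$ there are finitely many rays from $x$ in $C$ whose $G_C$-translates contain all points and edges of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is well known. Let $C,D$ be adjacent blocks, $x\in C$ and $y\in D$. For $p,q\in C$, neither $m(p,q,y)$ nor $d(p,y)-d(q,y)$ depends on the choice of $y\in D$. Hence $\tau(g)=d(gx,y)-d(x,y)$ is a homomorphism $G_C\cap G_D\to\Z^n$. If $\tau(g)=0$, then the point $m(x,gx,y)=m(x,gx,gy)$ lies on both $[x,y]$ and $[gx,gy]$, at the same distance from $x$ and from $gx$. So $g$ fixes it, and $g=1$.

When a finitely generated group splits as a finite graph of groups, each vertex group is generated by the incident edge groups and finitely many further elements \cite[Lemma 1.11]{Guirardel}. So $G_C$ is finitely generated.

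(b) Each segment in \eqref{eq:cover} meets finitely many blocks, and the elements carrying a given block to $C$ form at most one coset $G_Cg$. So the $G_C$-translates of finitely many segments $[p,q]$ contain all points and edges of $C$. Take the rays $[x,p]\cap C$ and $[x,q]\cap C$.
\end{proof}

Now let $G$ be a finitely generated subgroup of $CDR(\Z^n,X)$ and $T=\Gamma_G$. Bass--Serre theory presents $G$ by the stabilizers of finitely many blocks and by stable letters $\gamma_e$. Choose a point $x_C$ in each of these blocks, with $x_C=o$ if $o\in C$, and let $f_C$ be the label of $[o,x_C]$. Then
$$G_C=f_C\ast K_C\ast f_C^{-1},\qquad \gamma_e=f_D\ast r_e\ast f_C^{-1}.$$
Here $K_C$ is the subgroup of $CDR(\Z^{n-1},X)$ formed by the labels of the segments $[x_C,gx_C]$ with $g\in G_C$. In the second formula $C$ and $D$ represent the ends of $e$, and $r_e$ is the label of $[x_D,\gamma_ex_C]$.

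The group $G$ has an {\em effective hierarchy over $X$} if it has an effective representation over $X$ and, when $n>1$,
\begin{enumerate}
\item[(a)] each $K_C$ has an effective hierarchy over $X$, and each $f_C$ is computable;
\item[(b)] the images of the edge groups in the vertex groups have effective representations over $X$;
\item[(c)] each $r_e$ is computable.
\end{enumerate}
In \cite{KMS} this notion is introduced as a strengthening of effective representability, which is recorded there as a consequence of (a)--(c). We count it as part of the definition, in both the hypothesis and the conclusion of Theorem \ref{th:main}.

\section{Effective regular completions}
\label{se:completions}

\subsection{Simplicial case}

For $n=1$ the quotient $\Gamma_G/G$ is a finite graph. Give each edge its own letter and identify all the vertices. The result is a bouquet of circles, and its fundamental group is a regular completion of $G$.

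For $n>1$ there may be infinitely many orbits of points and edges. So we shall identify only the base point and the branch points, and spend a single letter on a whole arc between them. We must first show that finitely many letters suffice.

\subsection{Branch points}

\begin{lemma}
\label{le:ray}
Let $G$ act freely on a $\Z^n$-tree, let $T_0$ be a $G$-invariant subtree, and let $L$ be a ray from a point of $T_0$. Put $T_1=T_0\cup GL$. Then $B(T_1)\setminus B(T_0)$ consists of at most two orbits.
\end{lemma}

\begin{proof}
Identify each point of $L$ with its distance from the origin of $L$, and put $L'=L\setminus T_0$. For $z\in L'$, the set $\{w\in L':w\leqslant z\}$ equals $[p,z]\setminus T_0$ for every $p\in T_0$. As $T_0$ is invariant, an element $g$ with $gz\in L'$ maps this set isometrically onto the corresponding set for $gz$. Thus, for $z\in L'$,
\begin{equation}
\label{eq:shift}
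gz=z-\tau\in L'\quad\Longrightarrow\quad gw=w-\tau\in L'\ \text{ for all $w\in L'$ with $w\leqslant z$.}
\end{equation}

Call $z\in L'$ a {\em turn} if $z+1\in L'$ and there are $g\in G$ and $\tau>0$ such that $gz=z-\tau\in L'$ but $g(z+1)\neq z+1-\tau$. We claim that there is at most one turn. Suppose that $z_1<z_2$ are turns, with corresponding $g_i$ and $\tau_i$. By \eqref{eq:shift}, both $g_1g_2$ and $g_2g_1$ send $z_1$ to $z_1-\tau_1-\tau_2$, so $g_1g_2=g_2g_1$. Put $w=z_1+1\leqslant z_2$. The points $w-\tau_1$ and $w-\tau_2$ lie in $L'$ and do not exceed $z_1$, so \eqref{eq:shift} gives
$$g_2g_1w=g_1g_2w=w-\tau_1-\tau_2=g_2(w-\tau_1).$$
Hence $g_1w=w-\tau_1$, a contradiction.

Now let $b\in B(T_1)\setminus B(T_0)$. Call an edge $[b,b']$ of $T_1$ {\em outward} if $b'\notin T_0$ and $b$ lies between $b'$ and $T_0$. Since $b'\in GL'$, such an edge has the form $g[z,z+1]$ with $gz=b$ and $z+1\in L'$.

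If $b\in T_0$, then $b$ has an outward edge, and the corresponding $z$ is the last point of $L\cap T_0$. If $b\notin T_0$, then $b$ has two distinct outward edges $g[z,z+1]$ and $h[z',z'+1]$, with $z,z'\in L'$. By freeness $z\neq z'$, say $z'<z$, and then $h^{-1}g$ shows that $z$ is a turn. So $b$ is a translate of the last point of $L\cap T_0$ or of the turn.
\end{proof}

\begin{lemma}
\label{le:finite}
Let a finitely generated group $G$ act freely on a $\Z^n$-tree $T$ spanned by $GP$, where $P$ is finite, and put $V=GP\cup B(T)$. There are finitely many subtrees, each either an edge or disjoint from $V$, whose translates contain all edges of $T$.
\end{lemma}

\begin{proof}
For $n=1$ there are finitely many orbits of edges by \eqref{eq:cover}. Let $n>1$. Every edge lies in a block, and there are finitely many orbits of blocks. So it is enough to cover the edges of one block $C$.

Choose $x\in C$ and rays $L_1,\dots,L_r$ as in Lemma \ref{le:blocks}(b), and let $C_0$ be the subtree spanned by $G_Cx$. Attaching the orbits $G_CL_i$ to $C_0$ one at a time, we see from Lemma \ref{le:ray} that $B(C)\setminus B(C_0)$ consists of finitely many $G_C$-orbits. So does $GP\cap C$. Also $B(T)\cap C=B(C)$. Hence there is a finite set $Q\subseteq C$, containing $x$, such that the subtree $C_1$ spanned by $G_CQ$ satisfies
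$$V\cap C\ \subseteq\ G_CQ\cup B(C_0)\ \subseteq\ G_CQ\cup B(C_1)\ \subseteq\ C_1 .$$
The group $G_C$ is finitely generated, so the induction hypothesis for the $\Z^{n-1}$-tree $C_1$ and the set $Q$ covers the edges of $C_1$ as required. Any other edge of $C$ is a translate of an edge $e$ of some $L_i$. Either $e$ lies in the subtree $L_i\setminus C_1$, which is disjoint from $V$, or $e$ is the unique edge of $L_i$ with exactly one endpoint in $C_1$. Adding these subtrees and edges completes the family.
\end{proof}

\subsection{General case}
\label{subs:general}

From now on $G\neq1$ is a finitely generated subgroup of $CDR(\Z^n,X)$, and
$$\Gamma=\Gamma_G,\qquad V=Go\cup B(\Gamma).$$
Note that $V$ is closed under medians. Call an edge {\em special} if it meets $V$. An {\em arc} is a maximal subtree that is disjoint from $V$ and contains an edge. Special edges and arcs are called {\em cells}. Distinct arcs are disjoint, and every edge lies in exactly one cell. By Lemma \ref{le:finite} there are finitely many orbits of cells, and hence finitely many orbits in $V$.

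Every cell lies in a segment $[o,go]$. Indeed, let an arc $J$ meet this segment and let $z\in J$. The median $m(o,go,z)$ lies in $J$, hence outside $V$, so it equals $z$. Thus a cell is isometric to a convex subset of $\Z^n$. Its stabilizer acts on it by translations, because a reflection would map a segment onto itself. We can therefore orient all cells $G$-invariantly.

Let $Y$ be the finite set of orbits of cells. Label a directed edge in a cell of the orbit $y$ by $y$ if it follows the orientation, and by $y^{-1}$ otherwise. Let $\lambda(p,q)$ be the word over $Y$ read along $[p,q]$. It has length $d(p,q)$, and
$$\lambda(gp,gq)=\lambda(p,q)=\lambda(q,p)^{-1}.$$
The labeling has two basic properties.
\begin{enumerate}
\item[(P1)] If two directed edges have the same label and one is special, then they lie in the same orbit.
\item[(P2)] Distinct directed edges with a common origin have distinct labels.
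\end{enumerate}
Property (P1) holds by definition. If one of the edges in (P2) is special, then (P2) follows from (P1) and freeness. Otherwise the edges point in opposite directions in one arc, and their labels are $y$ and $y^{-1}$. By (P2), the words $\lambda(p,q)$ are reduced and
\begin{equation}
\label{eq:fold}
\com(\lambda(q,p),\lambda(q,r))=\lambda(q,m(p,q,r)),\qquad \lambda(p,q)\ast\lambda(q,r)=\lambda(p,r).
\end{equation}

A {\em syllable} is a word $\lambda(p,q)$ with $p,q\in V$ and $p\neq q$. Let $H$ be the set of all concatenations of syllables
\begin{equation}
\label{eq:normal}
\lambda(p_1,q_1)\,\lambda(p_2,q_2)\cdots\lambda(p_k,q_k),\qquad k\geqslant0,\quad p_{i+1}\notin Gq_i\ \text{ for } i<k,
\end{equation}
and put $\phi(g)=\lambda(o,go)$.

\begin{lemma}
\label{le:completion}
The set $H$ is a regular subgroup of $CDR(\Z^n,Y)$, and $\phi:G\to H$ is a length-preserving embedding. The group $H$ is the free product of $\phi(G)$ and a free group of finite rank.
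\end{lemma}

\begin{proof}
By (P1), edges starting in different orbits of $V$ have different labels. So the words \eqref{eq:normal} are reduced. Clearly $H$ is closed under inversion.

Let $u\in H$ end with the syllable $\lambda(p,q)$ and let $v\in H$ begin with $\lambda(q',r)$. If $q'\notin Gq$, then nothing cancels and $uv\in H$. Otherwise we may assume $q'=q$. If $p\neq r$, then by \eqref{eq:fold} the two syllables merge into $\lambda(p,r)$. The result has the form \eqref{eq:normal}, so cancellation stops. If $p=r$, then the two syllables cancel completely, and we repeat the argument with the remaining ones.

Thus $u\ast v$ is defined and lies in $H$. The cancelled word $\com(u^{-1},v)$ consists of some initial syllables of $v$, possibly followed by a word $\lambda(q,m(p,q,r))$. As $V$ is closed under medians, this word also lies in $H$. This gives regularity.

Next we check that a non-empty word $u$ of the form \eqref{eq:normal} lies in $CDR(\Z^n,Y)$. Put $w=\com(u,u^{-1})$. If $2|w|<|u|$, then $u=wu_0w^{-1}$ with $u_0$ non-empty and $u_0u_0$ reduced, as required. Otherwise $u$ and $u^{-1}$ agree on their first half, hence everywhere, and $u\ast u$ is empty. By the previous paragraphs, $(p_{k+1-i},q_{k+1-i})$ is then a translate of $(q_i,p_i)$ for each $i$. For $k=2i$ this contradicts $p_{i+1}\notin Gq_i$. For $k=2i-1$ it gives an element of $G$ interchanging $p_i$ and $q_i$, which contradicts freeness.

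By \eqref{eq:fold}, $\phi$ is a homomorphism. It is injective because $|\phi(g)|=d(o,go)=|g|$. Let $o=v_0,v_1,\dots,v_l$ represent the orbits in $V$ and put $t_i=\lambda(o,v_i)$. Then
$$\lambda(v_i,gv_j)=t_i^{-1}\ast\phi(g)\ast t_j ,$$
so $\phi(G)$ and $t_1,\dots,t_l$ generate $H$. Finally, consider a non-trivial element of the abstract free product of $G$ and $F(t_1,\dots,t_l)$, with $t_0=1$. After merging adjacent factors, it is a product of non-trivial factors $t_i^{-1}gt_j$ in which the right index of each factor differs from the left index of the next. Its image in $H$ is therefore a non-empty word \eqref{eq:normal}.
\end{proof}

\subsection{Effectiveness}
\label{subs:effectiveness}

Assume that $G$ has an effective representation. Call a word over $Y$ {\em admissible} if it is a concatenation of finitely many words $\lambda(p,q)$ with $p,q\in\Gamma$. We specify it by the codes of these points. The elements of $H$ are admissible, and so are inverses, subwords and concatenations of admissible words.

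\begin{lemma}
\label{le:admissible}
There are algorithms that evaluate an admissible word at a given position and compute $c(u,u')$ for reduced admissible words $u,u'$.
\end{lemma}

\begin{proof}
Choose one oriented cell $J$ in each orbit, and a segment $[o,go]$ containing it. This identifies $J$ with a bounded convex subset of $\Z^n$. By induction on $n$, every non-empty proper initial interval of $\Z^n$ is defined by a lexicographic inequality $(x_k,\dots,x_n)\leqslant(a_k,\dots,a_n)$. So $J$ is defined by two lexicographic inequalities. Its stabilizer acts on it through a subgroup $A_J$ of $\Z^n$, which is finitely generated. These finitely many segments, orientations, inequalities and generators are built into the algorithms.

Given an edge, run through $G$ until a translate of the edge lies in a chosen cell; each test is effective by Lemma \ref{le:computable}. This gives the label of the edge, and hence the first algorithm.

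For the second, cut both words at the division points of either one and compare corresponding pieces from left to right. This reduces us to $u=\lambda(p,q)$ and $u'=\lambda(p',q')$. We may assume that their first letters agree. After translating, we may also assume that the two first edges lie in the same chosen cell $J$. They point in the same direction, say that of increasing coordinate. We can decide whether $p'-p\in A_J$.

If $p'-p\in A_J$, find $g$ with $gp=p'$ by search. By \eqref{eq:fold}, $c(u,u')$ is the distance from $p'$ to $m(p',gq,q')$.

Otherwise $p\neq p'$, so $J$ is an arc, and $p'\notin Gp$ because distinct arcs are disjoint. No common initial segment of $u$ and $u'$ contains the label of a special edge. For if one did, (P1) would give $g$ matching the two edges at that position, and reading backwards from there, (P2) would give $gp=p'$. Hence common initial segments are read entirely inside $J$. Since $J$ contains no branch points, their lengths are exactly the $\beta$ with
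$$0\leqslant\beta\leqslant\min\{|u|,|u'|\},\qquad p+\beta\in J,\qquad p'+\beta\in J .$$
The inequalities defining $J$ tell us whether there is a largest such $\beta$, and what it is.
\end{proof}

\begin{lemma}
\label{le:hierarchy}
Let $k\leqslant n$, and let $K$ be a finitely generated subgroup of $CDR(\Z^k,Y)$ consisting of admissible words. Then $K$ has an effective hierarchy over $Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:admissible}, $K$ has an effective representation, which settles the case $k=1$. Let $k>1$. The label $p^{-1}\ast q$ of any segment of $\Gamma_K$ is admissible. In particular the words $f_C$ and $r_e$, and all elements of the groups $K_C$ and of the edge groups, are admissible. These groups are finitely generated by Lemma \ref{le:blocks}(a). So conditions (a)--(c) follow from Lemma \ref{le:admissible} and induction on $k$.
\end{proof}

\begin{theorem}
\label{th:main}
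Let $X$ be any alphabet and $G$ a finitely generated subgroup of $CDR(\Z^n,X)$. There are a finite alphabet $Y$, a finitely generated regular subgroup $H$ of $CDR(\Z^n,Y)$, and an embedding $\phi:G\to H$ with $|\phi(g)|=|g|$ for all $g\in G$. The group $H$ is the free product of $\phi(G)$ and a free group. If $G$ has an effective hierarchy over $X$, then $H$ has an effective hierarchy over $Y$ and $\phi$ is computable.
\end{theorem}

\begin{proof}
We may assume $G\neq1$. Lemma \ref{le:completion} provides $H$ and $\phi$. If $G$ has an effective hierarchy, or merely an effective representation, apply Lemma \ref{le:hierarchy} to $K=H$ and Lemma \ref{le:admissible} to the words $\phi(g)=\lambda(o,go)$.
\end{proof}

The algorithms above contain finitely many data about $G$. The following example, which is not needed for the theorem, shows that this is unavoidable in any construction.

\begin{example}
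\label{ex:uniform}
No algorithm converts every effective hierarchy of a subgroup of $CDR(\Z^3,\{\mathtt a,\mathtt b,\mathtt c,\mathtt d\})$ into an effective hierarchy of a regular completion.

Let $N\in\{1,2,\dots,\infty\}$ be the running time of a Turing machine $M$, and let $\xi=\prod_{i\geqslant1}\mathtt a^{\min(i,N)}\mathtt b$. Let $t$ be the word of length $(0,0,1)$ that spells $\xi$ in the positions $(i,0,0)$, has $\mathtt c$ in the positions $(i,1,0)$ with $i\leqslant0$, and has $\mathtt d$ elsewhere. For $1\neq k\in F=F(\mathtt a,\mathtt b)$ the word $\com(t,k\ast t)$ exists. It is finite if $k\xi\neq\xi$. Otherwise it stops just before the first $\mathtt d$ in one of the two words, and its length has height $2$. So all cancellation in reduced products of $t^{\pm1}$ and elements of $F$ has height at most $2$, and $G=\langle F,t\rangle$ is a group of words, the free product of $F$ and $\langle t\rangle$. Its hierarchy has the vertex group $F$, a trivial edge group and the stable letter $t$. The required algorithms can be written down from $M$. Indeed, the only non-trivial question in (ER2) is whether a tail of $\xi$ has a given period $\delta$. This requires $N<\delta$, so it is settled by running $M$ for $\delta$ steps.

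Suppose $N<\infty$. Then $k\xi=\xi$ for a conjugate $k$ of $\mathtt a^N\mathtt b$. Any regular completion $\phi:G\to H$ over an alphabet $Y$ contains $z=\com(\phi(t),\phi(kt))$, whose length has height $2$. So $z$ and $\phi(k)$ lie in the stabilizer $H_0$ of the block of $o$. The element $\phi(k)$ moves $o$ a finite distance and carries $[o,\phi(t)o]$ to a segment that also passes through $zo$. Hence, in the simplicial tree of $H_0$, it fixes the edge crossed by $[o,zo]$. The stabilizer of this edge is an abelian subgroup of the free group $F(Y)$. Since $\phi$ preserves lengths, $\phi(\mathtt a)$ and $\phi(\mathtt b)$ are letters that are neither equal nor inverse, so $\phi(k)$ is not a proper power and generates this stabilizer. Thus the hierarchy of $H$ has a cyclic edge group whose non-trivial elements $h$ satisfy $N<|h^2|-|h|\in\Z$. From an effective hierarchy of $H$ one could therefore compute a bound for $N$, valid whenever $N$ is finite, and so solve the halting problem.
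\end{example}

\end{document}
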